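\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\KK}{\mathbf{K}}

\begin{document}

\title{The Brunn--Minkowski inequality for surface area\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Brunn--Minkowski inequality for the surface area of convex sets in an $n$-dimensional Riemannian manifold, and show that it holds if and only if the $(n-2)$-Ricci curvature is non-negative. In particular, it holds under non-negative sectional curvature. The sets need not be smooth. We then take up two questions of Kolesnikov and Milman, who defined a Riemannian Minkowski addition by means of their Parallel Normal Flow and asked about its existence and about Alexandrov--Fenchel inequalities for it. For geodesic extensions, we show that the second Alexandrov--Fenchel inequality holds under non-negative $(n-2)$-Ricci curvature but can fail under positive Ricci curvature, and that each later one can fail on an almost round sphere. On an analytic manifold the flow exists for all data of Gevrey class $2$. This exponent is sharp: for smooth data, the flow is locally well-posed only on flat manifolds.
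\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a smooth Riemannian manifold without boundary, not necessarily complete, carrying a measure $\mu = e^{-V} d\vol$ with $V$ smooth. We write $m = n-1$, and assume $n \geq 3$ except in statements about the flow below. Given a hypersurface $\Sigma$ with unit normal $\nu$, let $\II = \nabla \nu$ be its second fundamental form, and put $H = \tr\, \II$, $H_\mu = H - \scalar{\nabla V,\nu}$ and $\mu_\Sigma = e^{-V} d\vol_\Sigma$. The area of $\Sigma$ is denoted $|\Sigma|$. For $1/N \in (-\infty,1/n]$, the Bakry--\'Emery tensors are
\[
\Ric_\mu = \Ric + \nabla^2 V ~,~ \Ric_{\mu,N} = \Ric_\mu - \frac{dV \otimes dV}{N-n} ~,
\]
where $N=n$ is allowed only for constant $V$. We set $\Sec(Z,\nu) = \scalar{R(Z,\nu)\nu,Z}$, which is the sectional curvature when $Z,\nu$ are orthonormal.

In $\Real^n$, the Brunn--Minkowski inequality for volume is the first in a hierarchy. The second says that the surface area of $(1-t)K + tL$, raised to the power $1/(n-1)$, is concave in $t$ for convex bodies $K,L$. Both are cases of the Alexandrov--Fenchel inequalities \cite{Schneider}. The first has two well-known Riemannian versions under non-negative Ricci curvature. That of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} uses geodesic interpolation. That of Kolesnikov and Milman \cite{KM} replaces $K+tL$ by the evolution of a strictly convex domain $K$ under the \emph{Parallel Normal Flow}
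\begin{equation} \label{eq:PNF}
\partial_t F = \varphi \nu + \II^{-1} \nabla \varphi ~,~ F(\cdot,0) = \mathrm{Id}_{\partial K} ~.
\end{equation}
Here $\varphi$ is a given function on $\partial K$, kept constant along trajectories, and $\nu$, $\II$, $\nabla$ refer to the moving hypersurface. In $\Real^n$ this produces $K+tL$ when $\varphi$ is the support function of $L$ evaluated at $\nu$.

Two questions are left open in \cite[Section 6]{KM}. One is whether the flow exists for data which are not analytic. The other is whether the derivatives of volume along it satisfy Alexandrov--Fenchel inequalities, as is expected there. The main result of this work is that the second level of the hierarchy does survive on manifolds, under a curvature condition which we identify exactly.

\subsection{A Poincar\'e-type inequality on convex hypersurfaces}

For a closed hypersurface $\Sigma$ with $\II > 0$, define the quadratic form
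\[
Q(f) := \int_\Sigma \Bigl( \bigl(H_\mu^2 - |\II|^2 - \Ric_\mu(\nu,\nu)\bigr) f^2 - \scalar{(H_\mu \II^{-1} - \mathrm{Id}) \nabla f, \nabla f} \Bigr) d\mu_\Sigma ~.
\]
It is the second variation of weighted area along (\ref{eq:PNF}) with $\varphi = f$.

\begin{thm}[Second Poincar\'e-type Inequality] \label{thm:Poincare}
Let $\Sigma$ be a closed connected smooth hypersurface with $0 < \II \leq H_\mu g$. Assume that
\begin{equation} \label{eq:curv}
\Ric_{\mu,N}(Z,Z) \geq \Sec(Z,\nu) ~,~ \forall Z \in T_xM ~,~ x \in \Sigma ~.
\end{equation}
Then for all $f \in C^1(\Sigma)$:
\begin{equation} \label{eq:Poincare}
Q(f) \leq \frac{N-2}{N-1} \, \frac{\bigl(\int_\Sigma H_\mu f \, d\mu_\Sigma\bigr)^2}{\mu_\Sigma(\Sigma)} ~.
\end{equation}
\end{thm}

Without a weight, the bound $\II \leq Hg$ follows from convexity. In $\Real^n$, inequality (\ref{eq:Poincare}) is the infinitesimal form of the Brunn--Minkowski inequality for surface area, and inequalities of this kind were deduced from the global ones by Colesanti and Saor\'in G\'omez \cite{CS}. It stands to area as the inequality of Colesanti \cite{Colesanti}, extended to manifolds in \cite[Theorem 1.1]{KM}, stands to volume.

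In the remainder of the Introduction $V = 0$ and $N=n$. Requiring (\ref{eq:curv}) for every unit vector $\nu$ is then equivalent to the condition $\Ric_{n-2} \geq 0$, namely
\[
\sum_{i=1}^{n-2} \Sec(Z,e_i) \geq 0 \quad \text{for all orthonormal } Z,e_1,\ldots,e_{n-2} ~.
\]
This condition follows from $\Sec \geq 0$, is equivalent to it when $n=3$, and implies $\Ric \geq 0$.

\subsection{The Brunn--Minkowski theory of surface area}

Let $\KK \subset M \times \Real$ be compact, connected and locally convex, with non-empty interior, and let $[a,b]$ be its projection to $\Real$. We call the slices
\[
K_t = \{x \in M \; ; \; (x,t) \in \KK\} ~,~ t \in (a,b) ~,
\]
a \emph{concave family} if their boundaries are connected. In $\Real^n$, the families $(1-t)K+tL$ are of this form. On a manifold, examples come from sublevel sets of convex functions, from convex hulls of $(K_0 \times \{0\}) \cup (K_1 \times \{1\})$, and from solutions of (\ref{eq:PNF}).

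\begin{thm}[Brunn--Minkowski Inequality for Surface Area] \label{thm:BM}
The following are equivalent:
\begin{enumerate}
\item $(M,g)$ satisfies $\Ric_{n-2} \geq 0$.
\item For every concave family in $M$, the function $t \mapsto |\partial K_t|^{\frac{1}{n-1}}$ is concave.
\end{enumerate}
\end{thm}

No smoothness or strict convexity is assumed, and no flow is required to exist. For instance, when $\Sec \geq 0$ the theorem applies to the inner parallel sets of a convex domain with connected boundary. It also gives a Brunn--Minkowski inequality for an addition which is defined globally. Let $M$ be complete, with $\Sec \geq 0$ and one end. Let $\mathcal R$ be the set of rays from a point $p$, and let $b_\gamma = \lim_{s \to \infty} (s - d(\cdot,\gamma(s)))$ be their Busemann functions. For $\psi : \mathcal R \to \Real$ put
\[
K[\psi] := \{ x \in M \; ; \; b_\gamma(x) \leq \psi(\gamma) ~~ \forall \gamma \in \mathcal R \} ~.
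\]
In $\Real^n$, adding support functions $\psi$ is the Minkowski addition of the bodies $K[\psi]$.

\begin{cor} \label{cor:Busemann}
In this setting, $\psi \mapsto |\partial K[\psi]|^{\frac{1}{n-1}}$ is concave on the cone of bounded functions with positive infimum.
\end{cor}

As far as we know, Theorem \ref{thm:BM} is new in either direction. Monotonicity of the area of level sets of a convex function under $\Sec \geq 0$ follows from Sharafutdinov's retraction \cite{Sharafutdinov}. Ketterer and Mondino \cite{KetMon} characterized intermediate Ricci bounds by optimal transport of lower-dimensional measures, with correction terms depending on the transport. For volume, the analogue of $(2) \Rightarrow (1)$ is due to Magnabosco, Portinale and Rossi \cite{MPR}.

Following \cite{KM}, define the quermassintegrals of a smooth strictly convex domain $K$ by
\[
W_{n-k}(K) := \frac{(n-k)!}{n!} \frac{d^k}{dt^k}\Big|_{t=0} \vol \{ d(\cdot,K) \leq t \} ~.
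\]
These are the mixed volumes for $\varphi \equiv 1$. The $k$-th Alexandrov--Fenchel inequality reads
\begin{equation} \label{eq:AF}
W_{n-k}^2 \geq W_{n-k+1} W_{n-k-1} ~,~ 1 \leq k \leq n-1 ~.
\end{equation}
For $k=1$ it holds when $\Ric \geq 0$, by Reilly \cite{Reilly}; see also \cite{KM}.

\begin{thm}[Riemannian Alexandrov--Fenchel Inequalities] \label{thm:AF}
\hfill
\begin{enumerate}
\item If $\Ric_{n-2} \geq 0$ and $K$ is a compact connected smooth domain with $\II > 0$, then (\ref{eq:AF}) holds for $k=2$. Moreover, the bilinear form of $Q$ on $\partial K$ satisfies
\begin{equation} \label{eq:AF-mixed}
Q(f_1,f_2)^2 \geq Q(f_1) Q(f_2) \quad \text{whenever } Q(f_2) > 0 ~.
\end{equation}
\item For every $n \geq 3$, the case $k=2$ fails for some strictly convex domain in a manifold with $\Ric > 0$.
\item For every $3 \leq k \leq n-1$, (\ref{eq:AF}) fails for a strictly convex geodesic ball in a sphere whose sectional curvatures are arbitrarily close to $1$.
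\end{enumerate}
\end{thm}

In $\Real^n$, $Q$ is a multiple of the mixed volume $V(L_1,L_2,D,K,\ldots,K)$, where $D$ is the unit ball, and (\ref{eq:AF-mixed}) is the classical inequality for it. In space forms there is an extensive theory for the integral-geometric quermassintegrals, which differ from those above; see \cite{LWZ,WZ} for recent results.

\subsection{Solvability of the flow}

Recall that a function is of Gevrey class $G^s$ if locally $|\partial^\alpha f| \leq C^{|\alpha|+1} (|\alpha|!)^s$. By a solution of (\ref{eq:PNF}) we mean a smooth family of embeddings with $\II>0$.

\begin{thm}[Sharp Solvability of the Parallel Normal Flow] \label{thm:flow}
Let $n \geq 2$.
\begin{enumerate}
\item If $g$ is analytic, $\partial K$ is strictly convex and of class $G^2$, and $\varphi \in G^2(\partial K)$, then (\ref{eq:PNF}) has a solution on some $[-T,T]$ which is analytic in $t$. It is unique among such solutions.
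\item Let $g$ be any smooth non-flat metric. There are a strictly convex geodesic ball $K$, and positive smooth functions $\varphi_0,\varphi_1$ which agree on an open set $U \subset \partial K$, with the following property. For no $T>0$ are there solutions $F^0,F^1$ on $[0,T]$, with data $\varphi_0,\varphi_1$, which agree on $U \times [0,T]$. If $g$ is analytic and $s>2$, one may take $\varphi_0$ analytic and $\varphi_1 \in G^s$.
\item On the round sphere $S^2$, for every $s>2$ there are a geodesic disc and a positive $\varphi \in G^s$ for which (\ref{eq:PNF}) has no solution on any $[0,T]$.
\end{enumerate}
\end{thm}

On a flat manifold the trajectories are geodesics, and the flow exists for all smooth data and depends locally on them. By (2), this property characterizes flatness. The reason is that curvature bends the trajectories, which turns the linearized flow into a heat equation whose \emph{space} variable is $t$. For a different ill-posedness phenomenon, concerning the homogeneous complex Monge--Amp\`ere equation, see \cite{RZ}.

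Two points are not settled here. For $n \geq 3$ we do not decide whether it is existence or local uniqueness that fails in (2). We also do not know whether $\Sec \geq 0$ gives the case $k=2$ of (\ref{eq:AF}) for the mixed volumes of a general pair $(K,\varphi)$.

\section{Preliminaries}

\subsection{Moving hypersurfaces}

Let $\Sigma_t$ be a smooth family of closed hypersurfaces with outer normal velocity $\varphi$, and let $\dot\varphi$ be the derivative of $\varphi$ along normal trajectories. Consider a curve $x(t) \in \Sigma_t$ with velocity $Z = \varphi \nu + Y$, where $Y$ is tangent to $\Sigma_t$. Along this curve,
\begin{equation} \label{eq:xi}
\nabla_t \nu = -\xi ~,~ \xi := \nabla \varphi - \II\, Y ~.
\end{equation}
Differentiating $\scalar{\dot x,\nu} = \varphi$, we find
\begin{equation} \label{eq:h}
-\scalar{\nabla_t \dot x,\nu} = h(Y) := -\dot\varphi - 2 \scalar{\nabla \varphi,Y} + \II(Y,Y) ~.
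\end{equation}
Thus $h(Y)/\sqrt{1+\varphi^2}$ is the second fundamental form of the track $\bigcup_t \Sigma_t \times \{t\} \subset M \times \Real$ evaluated on $Z + \partial_t$. The track is convex exactly when $h(Y) \geq 0$ for all $Y$. Note also that for tangent $X$,
\begin{equation} \label{eq:h-shift}
h(Y+X) = h(Y) - 2 \scalar{\xi,X} + \II(X,X) ~.
\end{equation}
Along (\ref{eq:PNF}), with $Y = \II^{-1}\nabla\varphi$, we have $\xi = 0$ and $h(Y) = 0$. Its track is therefore convex.

\subsection{The second variation of area}

The following formula is standard. Its use for us is that the left-hand side does not depend on $Y$.

\begin{lem} \label{lem:second}
Let $A(t) = \mu_{\Sigma_t}(\Sigma_t)$. At a given time, let $Y$ be any smooth tangent field, and put $Z = \varphi\nu + Y$, $B = \nabla^{\Sigma} Y + \varphi \II$ and $D = \tr B - \scalar{\nabla V,Z}$. Then $A' = \int D \, d\mu_\Sigma = \int H_\mu \varphi \, d\mu_\Sigma$, and
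\[
A'' = \int_\Sigma \Bigl( D^2 - \tr (B^2) - \Ric_\mu(Z,Z) + \Sec(Z,\nu) + |\xi|^2 - H_\mu h(Y) \Bigr) d\mu_\Sigma ~.
\]
\end{lem}
\begin{proof}
Parametrize the family so that the velocity at the given time is $Z$. Let $a$ be the acceleration and $J$ the Jacobian. For tangent $X$ we have $\nabla_X Z = BX + \scalar{\xi,X}\nu$. Differentiating the induced metric twice, in an orthonormal tangent frame $e_i$, gives $(\log J)' = \tr B$ and
\[
(\log J)'' = -\tr(B^2) + |\xi|^2 - \sum_{i=1}^m \Sec(Z,e_i) + \Div_\Sigma\, a ~.
\]
The sum equals $\Ric(Z,Z) - \Sec(Z,\nu)$. Along trajectories, $V' = \scalar{\nabla V,Z}$ and $V'' = \nabla^2 V(Z,Z) + \scalar{\nabla V,a}$. It remains to use (\ref{eq:h}) and the divergence theorem
\[
\int_\Sigma (\Div_\Sigma X - \scalar{\nabla V,X})\, d\mu_\Sigma = \int_\Sigma H_\mu \scalar{X,\nu} d\mu_\Sigma ~,
\]
with $X = Z$ and $X = a$.
\end{proof}

Taking $Y=0$ shows that when $\II > 0$,
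\begin{equation} \label{eq:Q}
A'' = Q(\varphi) + \int_\Sigma H_\mu \bigl( \dot\varphi + \scalar{\II^{-1} \nabla \varphi,\nabla\varphi} \bigr) d\mu_\Sigma ~.
\end{equation}
Both $\varphi$ and $\dot\varphi$ can be prescribed at $t=0$, by using the family $\exp((t\varphi + t^2 \dot\varphi/2)\nu)$.

\section{The Poincar\'e-type inequality}

We choose $Y$ so that the area element expands at the same rate at every point. This is an $L^2$-duality argument in the spirit of \cite{Reilly,KM}, carried out on the hypersurface instead of the enclosed domain. A Poisson equation is used similarly in the almost-Schur lemma of De Lellis and Topping \cite{DT}, and in its versions for hypersurfaces by Perez \cite{Perez} and Cheng--Zhou \cite{CZ}.

\begin{prop} \label{prop:smooth}
Assume that at a given time $\Sigma$ is connected, $h \geq 0$, $\II \leq H_\mu g$, and (\ref{eq:curv}) holds. Then at that time
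\[
A'' \leq \frac{N-2}{N-1} \frac{(A')^2}{A} ~.
\]
\end{prop}
\begin{proof}
Let $c = A'/A$. The function $c - H_\mu \varphi$ has zero mean, so we may solve
\[
\Delta_\Sigma f - \scalar{\nabla V,\nabla f} = c - H_\mu \varphi \quad \text{on } \Sigma ~.
\]
Take $Y = \nabla f$ in Lemma \ref{lem:second}. Then $B$ is symmetric and $D \equiv c$.

By (\ref{eq:h-shift}) and our assumptions, $0 \leq h(Y) - 2\scalar{\xi,X} + H_\mu |X|^2$ for all tangent $X$. Hence $|\xi|^2 \leq H_\mu h(Y)$. Next,
\[
\tr(B^2) + \frac{\scalar{\nabla V,Z}^2}{N-n} \geq \frac{(\tr B)^2}{m} + \frac{\scalar{\nabla V,Z}^2}{N-n} \geq \frac{D^2}{N-1} ~.
\]
The last step is the identity
\[
\frac{x^2}{m} + \frac{y^2}{\beta} - \frac{(x+y)^2}{m+\beta} = \frac{(\beta x - m y)^2}{m \beta (m+\beta)} ~,~ \beta = N-n ~,
\]
whose denominator is positive both for $N>n$ and for $N<0$. The cases $N = n,\infty$ are immediate. Together with (\ref{eq:curv}), this bounds the integrand in Lemma \ref{lem:second} by $c^2 - c^2/(N-1)$.
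\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poincare}]
We may assume that $f$ is smooth. Take a family with $\varphi = f$ and $\dot\varphi = -\scalar{\II^{-1}\nabla f,\nabla f}$ at $t=0$. Then $h(Y) = \scalar{\II^{-1}\xi,\xi} \geq 0$, and $A'' = Q(f)$ by (\ref{eq:Q}). Apply Proposition \ref{prop:smooth}.
\end{proof}

\section{The Brunn--Minkowski inequality for surface area}

From now on $V=0$. For smooth concave families, the implication $(1) \Rightarrow (2)$ of Theorem \ref{thm:BM} is Proposition \ref{prop:smooth}. On a manifold, smoothing a convex set may destroy convexity slightly. We will absorb the resulting error into the trace-free part of $B$, which was discarded above.

\subsection{Approximation}

\begin{lem} \label{lem:approx}
Let $(K_t)$ be a concave family and $t_0 \in (a,b)$. There are an open interval $I \ni t_0$, a smooth compactly supported vector field $X_0$ on $M$, a constant $C$, and for each small $\eps>0$ a smooth family $(\Sigma^\eps_t)_{t \in I}$ of closed connected hypersurfaces bounding compact domains, such that:
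\begin{enumerate}
\item $\II \geq -\eps g$, and $h(Y) \geq -\eps(1+|Y|^2)$ for all $Y$;
\item $|\varphi| \leq C$ and $\scalar{X_0,\nu} \geq 1$;
\item $1/C \leq |\Sigma^\eps_t| \leq C$, and the Poincar\'e constant of $\Sigma_t^\eps$ is at most $C$;
\item $|\Sigma^\eps_t| \to |\partial K_t|$ as $\eps \to 0$, for every $t \in I$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\KK$ is a manifold with Lipschitz boundary. At each boundary point its cone of outer normals is convex and contains no line (see \cite[Section 1]{CG}). At time $t_0$, neither of $\pm\partial_t$ is an outer normal. Otherwise $t$ would have a local extremum on $\KK$ there. Shortest paths in $\KK$ are geodesics of $M \times \Real$, along which $t$ is affine, so this extremum would be global.

Consequently, the projection of each normal cone to $TM$ contains no line, and no non-zero normal projects to zero. A partition of unity now gives a field $X_0$ on $M$ whose inner product with every outer unit normal of $\KK$, at times near $t_0$, is at least $2$.

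Let $d$ be the distance to $\KK$. It is $C^1$ outside $\KK$ and close to it \cite{Walter}. Let $z$ be a point of this region, with foot point $q$. Near $q$, the set $\KK$ lies in the image under $\exp_q$ of a half-space, whose boundary has vanishing second fundamental form at $q$. The distance to this boundary touches $d$ from below at $z$, and by the Riccati equation its Hessian at $z$ is at least $-C d(z)$. Thus $\nabla^2 d \geq -C\delta$ in the sense of support functions on $\{0<d<2\delta\}$.

The Riemannian convolution of Greene and Wu \cite{GW} gives a smooth function near $\{d = \delta\}$, arbitrarily $C^1$-close to $d$, with Hessian at least $-2C\delta$. Let $\Sigma_t^\eps$ be the time slices of its $\delta$-level set, where $\delta$ is a small multiple of $\eps$. The unit normal $(\nu - \varphi\partial_t)/\sqrt{1+\varphi^2}$ of this level set is close to a normal of $\KK$, which gives (2). Then (1) follows from the interpretation of $h$ after (\ref{eq:h}).

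For $I$ small, the slices are graphs over $\partial K_{t_0}$ along the flow lines of $X_0$, to which they are uniformly transversal. They are thus uniformly bi-Lipschitz to the connected set $\partial K_{t_0}$, which gives (3). In local charts they are uniformly semi-convex Lipschitz graphs, converging uniformly to $\partial K_t$. Their gradients therefore converge almost everywhere, which gives (4).
\end{proof}

\subsection{Sufficiency of the curvature condition}

\begin{proof}[Proof of $(1) \Rightarrow (2)$ in Theorem \ref{thm:BM}]
Use the families of Lemma \ref{lem:approx}. Let $A(t)$ be the area and $v(t)$ the enclosed volume. Constants $C$ below are independent of $\eps$ and $t$. Put $c = A'/A$, and let $f$ be the zero-mean solution of $\Delta_\Sigma f = c - H\varphi$. Take $Y = \nabla f$, so that $B$ is symmetric with trace $c$, and let $B^\circ$ be the trace-free part of $B$.

\emph{Step 1: a bound on $Y$.} We have $H \geq -m\eps$ and $|\II| \leq C(1+|H|)$. For Lipschitz $w \geq 0$, the identity $\int \Div_\Sigma(wX_0) = \int w H \scalar{X_0,\nu}$ then gives
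\begin{equation} \label{eq:trace}
\int_\Sigma |H| w \leq C \int_\Sigma (w + |\nabla w|) ~.
\end{equation}
With $w=1$, this shows that $\int |H|$, $|A'|$ and $|c|$ are bounded. With $w = |f|$ and the Poincar\'e inequality, it gives
\[
\int |Y|^2 = \int f (H\varphi - c) \leq C \int (|f| + |Y|) \leq C \Bigl( \int |Y|^2 \Bigr)^{1/2} ~,
\]
so $\int |Y|^2 \leq C$. Finally take $w = |Y|^2$. Since $|\nabla Y| \leq |B^\circ| + C(1+|H|)$,
\[
\int |H| |Y|^2 \leq C \int \bigl( |Y|^2 + |Y| |B^\circ| + |Y| + |H||Y| \bigr) ~.
\]
Young's inequality absorbs the last term, and we obtain
\begin{equation} \label{eq:E}
E := \int_\Sigma (1+|H|)(1+|Y|^2) \leq C \Bigl( 1 + \int_\Sigma |B^\circ|^2 \Bigr) ~.
\end{equation}

\emph{Step 2: the second variation.} Put $\tilde H = H + (m+2)\eps > 0$. Since $\II \leq (H + m\eps) g$, equation (\ref{eq:h-shift}) and Lemma \ref{lem:approx}(1) give
\[
h(Y) + \eps(1+2|Y|^2) \geq 2\scalar{\xi,X} - \tilde H |X|^2
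\]
for all tangent $X$. Choosing $X = \xi/\tilde H$,
\[
|\xi|^2 - H h(Y) \leq (m+2)\eps\, h(Y) + \eps \tilde H (1+2|Y|^2) ~.
\]
As $v'' = \int (\dot\varphi + H\varphi^2)$, an integration by parts in (\ref{eq:h}) shows that
\[
\int h(Y) = -v'' + \int \bigl( H\varphi^2 + 2\varphi(c - H\varphi) + \II(Y,Y) \bigr) \leq -v'' + CE ~.
\]
Lemma \ref{lem:second} and $\Ric_{n-2} \geq 0$ now yield
\[
A'' \leq \frac{m-1}{m}\frac{(A')^2}{A} - \int |B^\circ|^2 - (m+2)\eps v'' + C \eps E ~.
\]
By (\ref{eq:E}), for small $\eps$ we conclude that
\[
(A^{1/m})'' \leq \frac{\eps}{m} A^{1/m-1} \bigl( C - (m+2) v'' \bigr) ~.
\]

\emph{Step 3: the limit.} Multiply by a non-negative test function on $I$, and integrate the $v''$ term by parts once. Since $A$, $1/A$, $A'$ and $v'$ are bounded, the right-hand side is $O(\eps)$. The functions $A$ are uniformly Lipschitz and converge to $|\partial K_t|$. Hence $|\partial K_t|^{1/m}$ is concave on $I$. As $t_0$ was arbitrary, it is concave on $(a,b)$.
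\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Busemann}]
The functions $b_\gamma$ are convex, $1$-Lipschitz and vanish at $p$, and $\sup_\gamma b_\gamma$ has compact sublevel sets \cite{CG}. So $K[\psi]$ is compact and contains $p$ in its interior. Its boundary is a non-minimal level set of the convex exhaustion function $\sup_\gamma(b_\gamma - \psi(\gamma))$, and is connected because $M$ has one end \cite{GS}. If $\psi_t$ is affine in $t$, the set $\{(x,t) \; ; \; b_\gamma(x) \leq \psi_t(\gamma) ~ \forall \gamma\}$ is convex. Apply Theorem \ref{thm:BM}.
\end{proof}

\subsection{Necessity of the curvature condition}

\begin{proof}[Proof of $(2) \Rightarrow (1)$ in Theorem \ref{thm:BM}]
Let $\Sigma$ be a smooth sphere with $\II>0$ bounding a ball, and let $\varphi$ be smooth. Prescribe $\dot\varphi = -\scalar{\II^{-1}\nabla\varphi,\nabla\varphi} - \eta$ with $\eta>0$. The track is then strictly convex near $t=0$, so we obtain a concave family for small $|t|$. By (\ref{eq:Q}), letting $\eta \to 0$, we see that (\ref{eq:Poincare}) holds on $\Sigma$.

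Fix $p \in M$, an ellipsoid $\mathcal E \subset T_pM$ centered at the origin, and $X \in T_pM$. Extend $X$ with constant coefficients in normal coordinates. On $\Sigma = \exp_p(\eps\, \partial \mathcal E)$ take $\varphi = \scalar{X,\nu}$. Then $\nabla\varphi = \II X^{\top} + \zeta$, where $\scalar{\zeta,\cdot} = \scalar{\nabla_{\cdot} X,\nu}$. As $\eps \to 0$, both $\zeta$ and $\II^{-1}$ are $O(\eps)$, with covariant derivatives $O(1)$.

Use Lemma \ref{lem:second} with $\eta = 0$ and $Y = \II^{-1}\nabla\varphi$. Then $\xi = 0$, $h(Y)=0$, and $Z = X + \II^{-1}\zeta$, so that $B = O(\eps)$. Hence $\int H\varphi = \int \tr B = O(\eps^{m+1})$, and
\[
Q(\varphi) = -\eps^m \int_{\partial \mathcal E} \bigl( \Ric_p(X,X) - \Sec_p(X,\nu) \bigr) + o(\eps^m) ~.
\]
By (\ref{eq:Poincare}), the last integral is non-negative. Flattening $\mathcal E$ onto a disc with unit normal $\nu_0$ gives $\Ric_p(X,X) \geq \Sec_p(X,\nu_0)$. Since $p$, $X$ and $\nu_0$ were arbitrary, $\Ric_{n-2} \geq 0$.
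\end{proof}

\section{Alexandrov--Fenchel inequalities}

\begin{proof}[Proof of Theorem \ref{thm:AF}]
Let $A(t)$ be the area of the parallel hypersurfaces of $\Sigma = \partial K$. The case $k=2$ of (\ref{eq:AF}) is the inequality $A'' \leq \frac{m-1}{m}(A')^2/A$ at $t=0$, that is,
\begin{equation} \label{eq:AF2}
\int_\Sigma \bigl( H^2 - |\II|^2 - \Ric(\nu,\nu) \bigr) \leq \frac{m-1}{m} \frac{(\int_\Sigma H)^2}{|\Sigma|} ~.
\end{equation}

(1) Since $\Ric \geq 0$ and $\II>0$, the boundary is connected \cite[Theorem 4.1]{KM}. So (\ref{eq:AF2}) is Theorem \ref{thm:Poincare} with $f \equiv 1$. The same theorem shows that $Q \leq 0$ on the hyperplane $\{\int Hf = 0\}$. If (\ref{eq:AF-mixed}) failed, $Q$ would be positive definite on the two-dimensional span of $f_1,f_2$. This is impossible, as the span meets that hyperplane non-trivially.

(2) Let $g_0$ be the round metric on $S^m$, let $x$ be a coordinate function, and put $q = |dx|^2 = 1-x^2$. For small $\eta,\eps>0$ define
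\[
\kappa = \eps(2+x) ~,~ w = \frac{(m-1)q}{1+q/2} + \eta ~,~ P = \frac{1}{2}\bigl( m\, dx \otimes dx - q g_0 \bigr) + \frac{\eps^2 w}{m} g_0 ~.
\]
On a collar around $\Sigma = S^m \times \{0\}$, consider the metric
\[
dt^2 + (1+t\kappa)^2 g_0 - t^2 P ~.
\]
On $\Sigma$ we have $\II = \kappa g_0 > 0$, and $\Sec(X,\nu) = P(X,X)$ for tangent $X$. The Gauss and Codazzi equations give
\begin{align*}
\Ric|_{T\Sigma} &= (m-1)(1-\kappa^2) g_0 + P ~, \\
\Ric(\nu,\cdot)|_{T\Sigma} &= -(m-1)\eps\, dx ~,~~ \Ric(\nu,\nu) = \eps^2 w ~.
\end{align*}
Up to $O(\eps^2)$, the first tensor has the eigenvalue $(m-1)(1+q/2)$ along $\nabla x$, and $m-1-q/2>0$ in the other directions. Its Schur complement in $\Ric$ is therefore $\eps^2 \eta + O(\eps^4)$. So for fixed $\eta$ and small $\eps$, we have $\Ric>0$ near $\Sigma$.

The left-hand side of (\ref{eq:AF2}) minus its right-hand side equals
\[
\eps^2 \int_{S^m} \bigl( m(m-1)x^2 - w \bigr) = \eps^2 \int_{S^m} \bigl( (m-1)q - w \bigr) ~,
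\]
which is positive for small $\eta$.

It remains to fill in the collar. In the round $n$-sphere of radius $2$, take the convex cap bounded by a unit sphere; it has $\II = \frac{\sqrt3}{2} g_0$. For small $\delta$, perturb its metric so that its boundary is isometric to the slice $\{t=-\delta\}$, keeping $\Ric>0$ and principal curvatures above $1/2$. Attach it to the collar $\{t \geq -\delta\}$. The two outer second fundamental forms along the gluing hypersurface have positive sum. By Perelman's gluing theorem \cite{Perelman} (see \cite{BWW} for a detailed proof), the union then carries a smooth metric with $\Ric>0$, unchanged outside an arbitrarily small neighborhood of that hypersurface. The domain bounded by $\Sigma$ is the required example.

(3) Consider $dr^2 + b(r)^2 g_0$ with $b = \sin r$, and let $v(r) = |S^m|\int_0^r b^m$. Fix a small $r_0$, so that $v^{(k-1)}(r_0) > 0$. Add to $b$ the function $\Lambda \delta^k \chi((r-r_0)/\delta)$, where $\chi$ has compact support and equals $s^k/k!$ near $s=0$. This leaves $v^{(k-1)}(r_0)$ and $v^{(k)}(r_0)$ unchanged, and increases $v^{(k+1)}(r_0)$ by a fixed positive multiple of $\Lambda$. Hence (\ref{eq:AF}) fails for the ball of radius $r_0$ once $\Lambda$ is large. Since $k \geq 3$, the perturbation tends to zero in $C^2$ as $\delta \to 0$, so the sectional curvatures tend to $1$.
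\end{proof}

\section{The Parallel Normal Flow}

\subsection{The acceleration of trajectories}

Let $y = (y_1,\ldots,y_m)$ be coordinates on $\partial K$. Consider the following system for a map $F$ and vector fields $\omega,\nu,S_1,\ldots,S_m$ along it:
\begin{equation} \label{eq:system}
\partial_t F = \omega ~,~ \nabla_t \omega = a ~,~ \nabla_t \nu = 0 ~,~ \nabla_t S_i = R(\omega,\partial_i F)\nu ~,
\end{equation}
where $a$ is determined by
\begin{equation} \label{eq:a}
\scalar{a,\nu} = 0 ~,~ \scalar{a,S_i} = \scalar{R(\omega,\partial_i F)\omega,\nu} ~.
\end{equation}
At $t=0$, we take $F$ to be the inclusion, $\nu$ the outer normal, $S_i = \nabla_i \nu$, and $\omega = \varphi\nu + \II^{-1}\nabla\varphi$. Since $\II>0$, the vectors $\nu,S_1,\ldots,S_m$ form a basis, so $a$ is well defined.

\begin{lem} \label{lem:system}
For short times, smooth solutions of (\ref{eq:PNF}) and of (\ref{eq:system}) are the same. Moreover, with $\tau = \II^{-1}\nabla\varphi$,
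\begin{equation} \label{eq:bend}
\II(a,\tau) = \varphi\, \Sec(\tau,\nu) ~.
\end{equation}
\end{lem}
\begin{proof}
For a solution of either problem, $\nu$ is parallel along trajectories (for (\ref{eq:PNF}), by (\ref{eq:xi})). So $\nabla_t \nabla_i \nu = R(\omega,\partial_i F)\nu$, and $S_i = \nabla_i \nu$ for all $t$. Also, $\scalar{\omega,\nu}$ is constant in $t$ exactly when $\scalar{\nabla_t\omega,\nu} = 0$. Thus in both cases the functions $n_i = \scalar{\partial_i F,\nu}$ satisfy
\[
\partial_t n_i = \partial_i \varphi - \scalar{\omega,S_i} ~,~ \partial_t^2 n_i = -\scalar{\nabla_t \omega,S_i} + \scalar{R(\omega,\partial_i F)\omega,\nu} ~.
\]
For a solution of (\ref{eq:PNF}) we have $n_i \equiv 0$, which gives (\ref{eq:a}). For a solution of (\ref{eq:system}) we have $\partial_t^2 n_i \equiv 0$, with $n_i = \partial_t n_i = 0$ initially. Hence $\nu$ remains the unit normal and $\scalar{\omega,S_i} = \partial_i\varphi$, which is (\ref{eq:PNF}). Finally, (\ref{eq:bend}) is (\ref{eq:a}) in the direction $\tau = \omega - \varphi\nu$.
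\end{proof}

\subsection{Existence for data of Gevrey class $2$}

In (\ref{eq:system}), the only space derivative that appears is $\partial_y F$, and $F$ satisfies an equation of second order in time. This is what permits the exponent $2$. We use the classical method of majorants in Gevrey classes; compare \cite{Friedman,Wagschal}.

\begin{proof}[Proof of Theorem \ref{thm:flow}(1)]
Work near a point $y_* \in \partial K$, in a $G^2$ chart of $\partial K$ and an analytic chart of $M$. With $\mathbf w = (\omega,\nu,S_1,\ldots,S_m)$, the system reads
\[
\partial_t F = \omega ~,~ \partial_t \mathbf w = \mathcal G(F,\mathbf w,\partial_y F) ~,
\]
where $\mathcal G$ is analytic and the initial data are in $G^2$. It has a unique formal solution in powers of $t$. This proves uniqueness, and allows local solutions to be patched. It remains to prove convergence.

For formal series $f = \sum_j f_j(y) t^j$ and $\Phi = \sum_{j,k} \Phi_{jk} t^j z^{2k}$, write $f \ll \Phi$ if
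\[
\sup_y |\partial_y^\alpha f_j| \leq (k!)^2\, \Phi_{jk} \quad \text{whenever } |\alpha| = k ~.
\]
The supremum is over a small neighborhood of $y_*$. By the Leibniz rule and $\binom{k}{i} (i!)^2 ((k-i)!)^2 \leq (k!)^2$, this relation respects products, and hence substitution into convergent power series. Since $(k+1)^2 \leq (2k+2)(2k+1)$,
\[
f \ll \Phi \quad \Longrightarrow \quad \partial_{y_i} f \ll \partial_z^2 \Phi ~.
\]

Put $f = F - F|_{t=0} - t\,\omega|_{t=0}$ and $w = \mathbf w - \mathbf w|_{t=0}$. Both vanish at $t=0$, the components of $\partial_t f$ are among those of $w$, and
\[
\partial_t w = \mathcal G\bigl( \Xi + (f,w,\partial_y f) \bigr) ~.
\]
Here $\Xi(y,t)$ is known, affine in $t$ and $G^2$ in $y$. Let $\ell$ be the number of arguments of $\mathcal G$. For some $L,r>0$, its Taylor series at $\Xi(y_*,0)$ is majorized by $L/(1 - (x_1 + \cdots + x_\ell)/r)$. After shrinking the neighborhood, each component of $\Xi - \Xi(y_*,0)$ is $\ll \Theta$, where $\Theta(z,t)$ is a convergent series with $\ell\, \Theta(0,0) < r$.

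By the Cauchy--Kowalevskaya theorem, the problem
\[
\partial_t^2 \Phi = \frac{L}{1 - \frac{\ell}{r} \bigl( \Theta + \Phi + \partial_t\Phi + \partial_z^2 \Phi \bigr)} ~,~ \Phi|_{t=0} = \partial_t\Phi|_{t=0} = 0 ~,
\]
has an analytic solution near the origin. It is even in $z$ and has non-negative coefficients. Induction on the power of $t$ gives $f \ll \Phi$ and $w \ll \partial_t\Phi$, componentwise. So the formal solution converges, with all its $y$-derivatives, for small $|t|$. Now apply Lemma \ref{lem:system} and the compactness of $\partial K$.
\end{proof}

In particular, on an analytic manifold, the well-posedness hypothesis in the Brunn--Minkowski theorem of \cite{KM} is satisfied for a short time by all $G^2$ data.

\subsection{Ill-posedness beyond Gevrey class $2$}

\begin{proof}[Proof of Theorem \ref{thm:flow}(2)]
Choose orthonormal vectors $e,\nu$ at some point $y_*$ with $\Sec(e,\nu) \neq 0$. Let $K$ be a small geodesic ball whose boundary passes through $y_*$ with outer normal $\nu$. Choose $\varphi_0 \geq 2$ with $\nabla\varphi_0 = \II\, e$ at $y_*$, analytic if $g$ is. By (\ref{eq:bend}), the initial acceleration $a$ of the data $(K,\varphi_0)$ is a non-zero tangent vector at $y_*$.

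Take coordinates $y = (y_1,y')$ on $\partial K$, centered at $y_*$ and analytic if $g$ is, with $a(y_1) > 0$ at $y_*$. Put $\rho = y_1 - |y'|^2$ and $\alpha = 1/(s-1) < 1$, where $s>2$. Define
\[
\varphi_1 = \varphi_0 - \chi\, e^{-\rho^{-\alpha}} \text{ on } \{\rho>0\} ~,~ \varphi_1 = \varphi_0 \text{ elsewhere} ~.
\]
Here $0 \leq \chi \leq 1$ is a $G^s$ cutoff supported in the chart and equal to $1$ near $y_*$. In the analytic case $\varphi_1 \in G^s$. Let $U$ be the intersection of $\{\rho<0\}$ with a small coordinate ball around $y_*$. Suppose that $F^0,F^1$ are solutions which agree on $U \times [0,T]$.

Since $\varphi_1>0$, the equation $u(F^1(y,t)) = t$ defines a smooth function $u$ on a one-sided neighborhood of $\partial K$. As observed in \cite{KM}, its gradient $\nu/\varphi_1$ is parallel along the trajectories of $F^1$. So $\nabla^2 u$ annihilates $\partial_t F^1$, and it equals $\II/\varphi_1 > 0$ on the level sets. Hence $\nabla^2 u \geq 0$.

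Decrease $T$, and put $v(y,t) = u(F^0(y,t)) - t$. The acceleration $a$ of $F^0$ is tangent to the moving hypersurface, and we regard it as a time-dependent vector field on $\partial K$. Then
\begin{equation} \label{eq:sub}
\partial_t^2 v - a(v) = \nabla^2 u(\partial_t F^0,\partial_t F^0) \geq 0 ~.
\end{equation}
Moreover, $v = 0$ for $t=0$, and $v=0$ on $\{\rho = 0\}$ near $y_*$. For $\rho>0$ and $y$ near $y_*$,
\begin{equation} \label{eq:lower}
\partial_t v(y,0) = \varphi_0/\varphi_1 - 1 \geq e^{-\rho^{-\alpha}} / \max \varphi_0 ~.
\end{equation}

Let $\mathcal D = \{\rho \geq 0,\ y_1 \leq \delta\} \times [0,T]$. For small $\delta$ and $T$, we have $a(\rho) \geq c > 0$ and $a(y_1)>0$ on $\mathcal D$. Choose $L > \max_{\mathcal D} |v|$, and for $\lambda>0$ put
\[
\Psi = L\, e^{2\lambda^2 \rho/c}\, \frac{\sinh \lambda t}{\sinh \lambda T} ~.
\]
Then $\partial_t^2 \Psi - a(\Psi) \leq -\lambda^2\Psi < 0$ for $t>0$, and $v \leq \Psi$ where $t=0$, $t=T$ or $\rho=0$.

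Suppose that $v - \Psi$ had a positive maximum on $\mathcal D$. At that point $\partial_t^2(v-\Psi) \leq 0$. Also $a(v - \Psi) \geq 0$ there, because $a$ points outward along the remaining face $\{y_1 = \delta\}$. This contradicts (\ref{eq:sub}). Hence $v \leq \Psi$, and so
\[
\partial_t v(y,0) \leq L\, \frac{\lambda\, e^{2\lambda^2\rho/c}}{\sinh \lambda T} ~.
\]
Choosing $\lambda = cT/(4\rho)$ gives $\partial_t v(y,0) \leq C \rho^{-1} e^{-cT^2/(8\rho)}$ for small $\rho$. Since $\alpha<1$, this contradicts (\ref{eq:lower}) as $\rho \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}(3)]
Apply the construction above on $S^2$. The solution $F^0$ exists by part (1). It therefore suffices to show that any solution $F^1$ agrees with $F^0$ on $U$.

On the small arc $U$, the function $\varphi_0 = \varphi_1$ has non-zero derivative, so we may use $y = \varphi_0 > 0$ as a coordinate. For either solution, let $e$ be the unit tangent of the moving curve in the direction of increasing $y$. Both $e$ and $\nu$ are parallel along trajectories. Write $\partial_y F = \beta e$ and $\nabla_y \nu = \gamma e$, with $\beta,\gamma>0$. Then (\ref{eq:PNF}) reads
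\begin{equation} \label{eq:S2}
\partial_t F = y\nu + \gamma^{-1} e ~.
\end{equation}
The identities $\nabla_t \partial_y F = \nabla_y \partial_t F$ and $\nabla_t\nabla_y\nu = R(\partial_t F,\partial_y F)\nu$ give $\partial_t\beta = y\gamma + \partial_y(\gamma^{-1})$ and $\partial_t\gamma = -y\beta$. Eliminating $\beta$,
\[
y\, \partial_y \gamma = \gamma^2 \bigl( \partial_t^2 \gamma + y^2 \gamma \bigr) ~.
\]
This is a parabolic equation in which $y$ is the time variable.

The two solutions have the same values of $\gamma$ and $\partial_t\gamma$ at $t=0$. The difference of their functions $\gamma$, extended by zero to $t<0$, thus solves a linear parabolic equation with smooth coefficients. By Mizohata's unique continuation theorem \cite{Mizohata}, a solution which vanishes on an open set vanishes on every connected time slice meeting that set. So the two functions $\gamma$ coincide on $U \times [0,T]$. By (\ref{eq:S2}), so do $F^0$ and $F^1$.
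\end{proof}

\end{document}
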